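# Exact Mittag–Leffler Synchronization Thresholds and Sharp Time-to-Tolerance Laws in Complex-Valued BAM Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

Synchronization of delayed fractional-order complex-valued bidirectional associative memory (BAM) networks is usually certified by conditions that are only sufficient. This paper determines the worst-case behaviour of such networks under linear error feedback, over all Lipschitz activations and all delays below a given envelope. We introduce a loop gain $\theta$ that depends on the phases of the weights and on the order $\alpha$. If the envelope tends to infinity with asymptotic slope $1-q$, uniform global Mittag–Leffler synchronization holds if and only if $\theta<q^\alpha$. The set of possible errors, multiplied by $t^\alpha$, then converges to the solution of a set equation, which gives the exact asymptotic time to reach a tolerance $\varepsilon$. For delays bounded by $\tau_M$, the delay-independent threshold is $\theta=1$. When $0<\theta<1$, the worst-case time to tolerance has exact order $\varepsilon^{-1/\alpha}+\tau_M\log(1/\varepsilon)$. A four-neuron example shows that no criterion independent of $\alpha$ can be exact.

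## 1. Introduction

Complex-valued BAM networks couple two layers of neurons whose states carry amplitude and phase. When the dynamics has fractional order $\alpha\in(0,1)$, a synchronization error typically decays like a Mittag–Leffler function, that is, like $t^{-\alpha}$. A designer often knows only a Lipschitz bound for the activations and an upper bound for the delay. Two questions follow: which feedback gains guarantee this decay, and how long does it take to reach a given tolerance?

Muruganantham, Velichko and Rajendran [1, Theorem 3.2] state that global Mittag–Leffler (GML) synchronization holds for bounded delays when the smallest closed-loop damping $P_1$ exceeds the largest absolute row sum $P_2$ of the coupling. They also state a time-to-tolerance bound that does not involve the delay. The synchronization claim is true and is recovered below. The time bound rests on a Razumikhin condition that decaying solutions do not satisfy, and it fails for long delays (Example 4.1).

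Stronger tools exist. Fractional Halanay inequalities were developed by Wang, Xiao and Liu [2] and by Thinh and Tuan [3], who also combine them with linear matrix inequalities (LMIs). For positive linear systems, delay-independent stability is characterized by an M-matrix condition [4, 5]. Applied to the moduli of complex weights, this condition gives a sufficient test. For unbounded delays, power-rate synchronization criteria appear in [6], and Ke and Thang [7] obtain decay rates from an optimal scalar Halanay inequality. Most recently, Yin [8, Corollary 1] obtains Mittag–Leffler decay for the delayed argument $qt$, also under intermittent control. His sufficient condition multiplies the delayed gain by a dilation constant that is at least $q^{-\alpha}$.

These approaches pass through a scalar or positive comparison system, and so do not determine the threshold or the worst-case error of a network with given complex weights. We work instead with the set of possible errors. Several ingredients have earlier origins:

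- Our gain extends Friedland's infimum of a matrix norm over absolute norms [9]. Its description by norms and invariant sets follows the theory of the joint spectral radius [10, 11].
- Set-valued integrals and relaxation by fast switching are classical [12], and contracting set iterations are used in [13].
- The exponent in Theorem 3.2(iii) has the form found by Kato and McLeod [14] for the scalar pantograph equation.

### Main Contributions

1. **Exact synchronization criterion**
   - For growing delay envelopes, uniform GML synchronization is equivalent to $\theta<q^\alpha$.
   - For $q^\alpha\le\theta<1$ the exact power law is found. For $\theta>1$ bounded delays already produce exponential worst-case growth.
2. **Exact asymptotics**
   - The rescaled set of errors has a limit shape, which gives the best constant in the time to tolerance.
3. **Sharp bound for bounded delays**
   - We prove an explicit bound of order $\varepsilon^{-1/\alpha}+\tau_M\log(1/\varepsilon)$ and a lower bound of the same order.
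4. **Role of the fractional order**
   - The gain is nondecreasing in $\alpha$ and never exceeds the M-matrix gain.
   - Every $\alpha_*\in(0,1)$ is the critical order of some four-neuron network.

Section 2 describes the system and develops the tools. Section 3 proves the main results, Section 4 gives examples, and Section 5 concludes.

## 2. System Description

### Basic Notations

- $\|\cdot\|$ is the maximum norm on $\mathbb C^{n+m}$ or the induced matrix norm, and $Q$ is the closed unit ball. For a set or a function, $\|\cdot\|$ is the supremum of the norm.
- $|\cdot|$ is the entrywise modulus, $\rho(\cdot)$ is the spectral radius, and $\mathbf 1=(1,\dots,1)^T$.
- Sets of states are nonempty and compact. They are added in the Minkowski sense and converge in the Hausdorff metric.
- $\langle S\rangle$ is the convex hull of all $\Delta z$, where $z\in S$ and $\Delta$ is a complex diagonal matrix with $\|\Delta\|\le1$. A set is *solid* if $S=\langle S\rangle$. Sums and limits of solid sets are solid.
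- A norm $\nu$ is *absolute* if $\nu(z)=\nu(|z|)$. Equivalently, its unit ball $B_\nu$ is solid.
- *Cancellation* is the fact that $S_1+S_3\subset S_2+S_3$ implies $S_1\subset S_2$ for compact convex sets.

### 2.1 Problem formulation

Let $D^\alpha$ be the Caputo derivative of order $0<\alpha<1$ with lower terminal $0$. As in [1], the drive system is

$$
\begin{aligned}
D^\alpha x(t)&=-Ax(t)+Wf(y(t-\tau(t)))+M,\\
D^\alpha y(t)&=-By(t)+Vg(x(t-\tau(t)))+N.
\end{aligned}\tag{1}
$$

Here $x\in\mathbb C^n$ and $y\in\mathbb C^m$. The matrices $A=\operatorname{diag}(a_i)$ and $B=\operatorname{diag}(b_j)$ have positive diagonals, $W,V$ are complex matrices, and $M,N$ are constant inputs. The response system is

$$
\begin{aligned}
D^\alpha\bar x(t)&=-A\bar x(t)+Wf(\bar y(t-\tau(t)))+M+\mathcal F(t),\\
D^\alpha\bar y(t)&=-B\bar y(t)+Vg(\bar x(t-\tau(t)))+N+\mathcal G(t).
\end{aligned}\tag{2}
$$

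**Control law.** We take $\mathcal F=\phi(\bar x-x)$ and $\mathcal G=\varphi(\bar y-y)$ with real gains.

**Assumption 1.** The activations act componentwise. Each $f_j:\mathbb C\to\mathbb C$ is $L_f$-Lipschitz and each $g_i:\mathbb C\to\mathbb C$ is $L_g$-Lipschitz, where $L_f,L_g>0$.

**Assumption 2.** The delay is measurable and $0\le\tau(t)\le\bar\tau(t)$. The *envelope* $\bar\tau$ is a given positive continuous function with $\bar\tau(t)/t\to1-q$ as $t\to\infty$, where $0<q\le1$.

The setting of [1] is the *constant* envelope $\bar\tau\equiv\tau_M$, for which $q=1$. An envelope is *growing* if $\bar\tau(t)\to\infty$. Initial histories are continuous on $[-\tau_0,0]$, where $\tau_0=\max_{t\ge0}(\bar\tau(t)-t)$. Put

$$
\Lambda=\operatorname{diag}(d_i)=\begin{pmatrix}A-\phi I&0\\0&B-\varphi I\end{pmatrix},\qquad
C=\begin{pmatrix}0&L_fW\\L_gV&0\end{pmatrix},\qquad d=\min_i d_i. \tag{3}
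$$

We assume $d>0$, since otherwise the error need not decay even for $f=g=0$. The constants of [1] are $P_1=d$ and $P_2=\|C\|$.

The error $e=(\bar x-x,\bar y-y)$, with history $\psi$, satisfies

$$
D^\alpha e=-\Lambda e+Cu,\qquad |u_i(t)|\le|e_i(t-\tau(t))|. \tag{4}
$$

Here $u$ collects the delayed activation differences divided by their Lipschitz constants. All upper bounds below use only (4), which is invariant under scaling.

Let $E_{\alpha,\beta}(z)=\sum_{k\ge0}z^k/\Gamma(\alpha k+\beta)$ and $E_\alpha=E_{\alpha,1}$, and set

$$
E(t)=\operatorname{diag}\big(E_\alpha(-d_it^\alpha)\big),\quad
K(t)=\operatorname{diag}\big(t^{\alpha-1}E_{\alpha,\alpha}(-d_it^\alpha)\big),\quad
r(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)}.
$$

Variation of constants gives

$$
e(t)=E(t)e(0)+\int_0^tK(s)Cu(t-s)\,ds. \tag{5}
$$

**Lemma 2.1** ([15, 16]). *The function $K_{ii}$ is positive and has Laplace transform $(\zeta^\alpha+d_i)^{-1}$, and $E'=-\Lambda K$. As $t\to\infty$, we have $K(t)=O(t^{-1-\alpha})$ and $E(t)/r(t)\to\Lambda^{-1}$. For $x\ge0$,*

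$$
\frac1{1+\Gamma(1-\alpha)x}\le E_\alpha(-x)\le\frac1{1+x/\Gamma(1+\alpha)}.
$$

In particular $\int_\ell^\infty K=\Lambda^{-1}E(\ell)$. With $c=\|C\|/d^2$, it follows that

$$
\|E(t)\|\le d^{-1}t^{-\alpha},\qquad
\Big\|\int_\ell^\infty K(s)Cu(s)\,ds\Big\|\le c\,\ell^{-\alpha}\|u\|. \tag{6}
$$

### 2.2 Existence and uniqueness of solutions

Solutions are understood in integral form. In the norm $\sup_{[0,T]}\exp(-\zeta t)\|\cdot\|$, the integral operators have Lipschitz constant $O(\zeta^{-\alpha})$, uniformly in the delay. They are contractions for large $\zeta$, so (1)–(2) has a unique global solution.

The same estimate has two further consequences. First, $\|e\|\le C_T\|\psi\|$ on $[0,T]$. Second, a function that solves the integral equation up to a uniform residual $\eta$ lies within $C_T\eta$ of the solution. The constant $C_T$ does not depend on the admissible delay or activations.

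### 2.3 The loop gain

For a set $S$, define

$$
\Phi(S)=\Big\{\int_0^\infty K(s)Cu(s)\,ds:\ u\text{ measurable},\ u(s)\in\langle S\rangle\Big\}.
$$

This set-valued integral is compact and convex [12]. It contains $0$ and is invariant under multiplication by scalars of modulus one. With $H_S(\xi)=\max_{z\in S}\operatorname{Re}\xi^*z$, its support function is

$$
H_{\Phi(S)}(\xi)=\int_0^\infty H_{\langle S\rangle}(C^*K(s)\xi)\,ds.
$$

Hence $\Phi$ is monotone, positively homogeneous and subadditive: $\Phi(S+S')\subset\Phi(S)+\Phi(S')$. In particular it is continuous.

**Definition 2.2.** For an absolute norm $\nu$ with dual norm $\nu^*$, let

$$
\vartheta(\nu)=\max_{z\in\Phi(B_\nu)}\nu(z)=\max_{\nu^*(\xi)=1}\int_0^\infty\nu^*\big(C^*K(s)\xi\big)\,ds. \tag{7}
$$

The *loop gain* is $\theta=\theta_\alpha=\inf_\nu\vartheta(\nu)$.

**Lemma 2.3.**

(a) *If $\lambda>\theta$ and $S_0$ is a set, then each of the maps $S\mapsto S_0+\lambda^{-1}\Phi(S)$ and $S\mapsto S_0+\lambda^{-1}\langle\Phi(S)\rangle$ has a unique fixed point, which attracts all iterates.*

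(b) *If $\lambda>0$ and a solid set $S$ satisfies $Q+\lambda^{-1}\Phi(S)\subset S$, then $\theta<\lambda$.*

(c) *If $\theta>0$, there is a solid set $Z$ with $\|Z\|=1$ and $\langle\Phi(Z)\rangle=\theta Z$.*

(d) *$\theta=\lim_k\|\Phi^k(Q)\|^{1/k}$. If $S\ne\{0\}$, $\lambda\ge0$ and $\lambda S\subset\langle\Phi(S)\rangle$, then $\theta\ge\lambda$.*

*Proof.* (a) Choose $\nu$ with $\vartheta(\nu)<\lambda$. If $S\subset S'+\delta B_\nu$, then $\Phi(S)\subset\Phi(S')+\delta\vartheta(\nu)B_\nu$ and $\langle S\rangle\subset\langle S'\rangle+\delta B_\nu$. So both maps are contractions in the complete Hausdorff metric of $\nu$.

(b) Since $Q\subset S$, the set $S$ is the unit ball of an absolute norm. Since $\|S\|^{-1}S\subset Q$, cancellation gives $\Phi(S)\subset\lambda(1-\|S\|^{-1})S$.

(c) For $\lambda>\theta$, part (a) gives a solid set $S_\lambda=Q+\lambda^{-1}\langle\Phi(S_\lambda)\rangle$. Suppose these sets were bounded along a sequence $\lambda\downarrow\theta$. Blaschke's selection theorem would give a solid set $S=Q+\theta^{-1}\langle\Phi(S)\rangle$, contradicting (b). Thus $\|S_\lambda\|\to\infty$, and any limit point $Z$ of $S_\lambda/\|S_\lambda\|$ has the stated properties.

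(d) Part (c) gives $\|\Phi^k(Q)\|\ge\theta^k$, while $\|\Phi^k(Q)\|=O(\vartheta(\nu)^k)$ for every $\nu$. For the last claim, the inclusion gives $\lambda\max_S\nu\le\vartheta(\nu)\max_S\nu$ for every $\nu$. ∎

### 2.4 Construction of worst-case errors

Let $\mathcal J(t)=[\max\{0,t-\bar\tau(t)\},\,t]$. Given $z=e(0)$ and a bounded measurable $u$ on $[0,T]$, let $e_u$ denote the right-hand side of (5). Call $u$ *feasible* if

$$
u(t)\in\langle e_u(\mathcal J(t))\rangle\quad\text{for almost every }t\in[0,T].
$$

The next lemma shows that the original network, with time-independent activations and the given constant inputs, reproduces every feasible motion.

**Lemma 2.4.** *Let $u$ be feasible and let $\psi(0)=z$. Then $e_u$ is a uniform limit on $[0,T]$ of errors of (1)–(2) with error history $\psi$, admissible activations, continuous admissible delays and suitable drive histories.*

*Proof.* **Sampling.** Divide $[0,T]$ into cells of length $\delta<\min_{[0,T]}\bar\tau$. For a cell $I$ other than the first, $J_I=\bigcap_{t\in I}\mathcal J(t)$ is a nondegenerate interval. As $\delta\to0$, it is within $o(1)$ of every $\mathcal J(t)$ with $t\in I$, uniformly in $I$.

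By uniform continuity of $e_u$, the mean of $u$ over $I$ is therefore within $o(1)$ of a finite convex combination of vectors $\Delta_le_u(s_l)$. Here $s_l\in J_I$ and the $\Delta_l$ are diagonal contractions. After a small perturbation, the times $s_l$ from all cells are positive and distinct. Split $I$ in the proportions of the combination, and set $(s(t),\Delta(t))=(s_l,\Delta_l)$ on the $l$-th piece. On the first cell use the pair $(s_0,\Delta_0)=(0,0)$.

The functions $\Delta(t)e_u(s(t))$ are uniformly bounded and converge weak-* to $u$. Their convolutions with $KC$ converge pointwise, and uniformly by equicontinuity. Let $\tilde e$ solve

$$
D^\alpha\tilde e(t)=-\Lambda\tilde e(t)+C\Delta(t)\tilde e(s(t)),\qquad\tilde e(0)=z.
$$

The residual estimate of Section 2.2, applied to this equation in the form (5), gives $\tilde e\to e_u$ uniformly.

**Activations.** Fix $\delta$ and a number $R_0>\|\tilde e\|$. Let $X=(x,y)$ solve (1) with $f=g=0$ and constant history $R\mathbf 1$. Each $X_i(t)$ equals $R$ times a strictly decreasing Mittag–Leffler function, plus a term independent of $R$. For large $R$ and each $i$, the points $X_i(s_l)$ are therefore more than $4R_0$ apart. Define

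$$
\chi(w)=w\quad(|w|\le R_0),\qquad \chi(w)=\max\{2R_0-|w|,0\}\frac{w}{|w|}\quad(|w|>R_0).
$$

The radial and tangential derivatives of $\chi$ are orthogonal and have modulus at most one, so $\chi$ is 1-Lipschitz. Give neuron $i$ the activation

$$
w\mapsto\sum_l(\Delta_l)_{ii}\,\chi\big(w-X_i(s_l)\big),
$$

multiplied by $L_g$ in the $x$-layer and by $L_f$ in the $y$-layer. The summands have disjoint supports, so Assumption 1 holds.

Take $\tau(t)=t-s(t)$. The activations vanish at $X(s(t))$, so $X$ still solves (1). Substitution shows that $X+\tilde e$, with error history $\psi$, solves (2).

**Continuous delays.** Keep these activations and histories, and choose continuous admissible delays that converge to $\tau$ almost everywhere. The residuals in the integral equations tend to zero uniformly, so the solutions converge uniformly on $[0,T]$. ∎

**Lemma 2.5.** *Let $S$ be a set.*

(a) *Given $\eta,\ell>0$, there are $L\ge\ell$ and a measurable $\omega:[0,L]\to\langle S\rangle$ such that the curve*

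$$
\gamma(s)=\int_0^sK(s')C\omega(s-s')\,ds',\qquad\ell\le s\le L,
$$

*passes within $\eta$ of every point of $\Phi(S)$.*

(b) *Given $0<\lambda<1$, there is $\eta>0$ such that $S\subset\langle S'\rangle+\eta Q$ implies $\lambda\langle S\rangle\subset\langle S'\rangle$.*

*Proof.* (a) Take an $\eta/2$-net $w_1,\dots,w_k$ of $\Phi(S)$, generated by functions $u_1,\dots,u_k$. Choose $\ell'\ge\ell$ with $2c\|S\|(\ell')^{-\alpha}\le\eta/2$. Put $L=k\ell'$ and $\omega(j\ell'-s)=u_j(s)$ for $0\le s<\ell'$. By (6), $\|\gamma(j\ell')-w_j\|\le\eta/2$.

(b) Let $\Pi$ project onto the coordinates that do not vanish identically on $S$. For small $\eta$ we have $\eta\Pi Q\subset(1-\lambda)\langle S\rangle$. Applying $\Pi$ to the hypothesis gives $S\subset\langle S'\rangle+(1-\lambda)\langle S\rangle$. The right-hand side is solid, so it contains $\langle S\rangle$. Cancellation finishes the proof. ∎

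## 3. Main result

**Definition 3.1.** The *worst-case error* $\mathcal E(t)$ is the supremum of $\|e(t)\|/\|\psi\|$ over all activations and delays satisfying Assumptions 1 and 2, and all initial histories with $\psi\ne0$. Systems (1) and (2) achieve *uniform GML synchronization* if there are $C_0,P>0$ with

$$
\mathcal E(t)\le C_0E_\alpha(-Pt^\alpha),\qquad t\ge0.
$$

For $0<\varepsilon<1$, the *time to tolerance* is $T_\varepsilon=\sup\{t\ge0:\mathcal E(t)>\varepsilon\}$.

Uniform GML synchronization implies GML synchronization in the sense of [1]. By Lemma 2.1 and Section 2.2, it is equivalent to $\mathcal E(t)=O(t^{-\alpha})$. The choice $f=g=0$ gives $\mathcal E(t)\ge E_\alpha(-dt^\alpha)$, so

$$
T_\varepsilon\ge c_0\,\varepsilon^{-1/\alpha}\qquad(0<\varepsilon\le\tfrac12), \tag{8}
$$

where $c_0>0$ depends only on $\alpha$ and $d$.

### Exact synchronization criterion

**Theorem 3.2.** *Let Assumptions 1 and 2 hold.*

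(i) *If $\theta<q^\alpha$, then (1) and (2) achieve uniform GML synchronization. In particular, $\theta<1$ suffices for every bounded delay.*

(ii) *For a growing envelope, $\theta<q^\alpha$ is also necessary.*

(iii) *If $q^\alpha\le\theta<1$, then*

$$
\lim_{\varepsilon\to0}\frac{\log T_\varepsilon}{\log(1/\varepsilon)}=\frac{\log q}{\log\theta}.
$$

(iv) *If $\theta>1$, then $\limsup_{t\to\infty}t^{-1}\log\mathcal E(t)>0$ for every growing envelope and every sufficiently large constant envelope.*

*Proof.* **Step 1: upper bounds.** Let $\theta<1$, and suppose $\bar\tau(t)\le\tau_M+(1-p)t$ with $0<p\le1$. Such a $\tau_M$ exists for every $p<q$, and $p=1$ is allowed for a constant envelope. Choose an absolute norm $\nu$ and numbers $\beta,\sigma$ with

$$
\|z\|\le\nu(z)\le\beta\|z\|,\qquad\vartheta:=\vartheta(\nu)<\sigma<1,
$$

and put

$$
G=\frac{\beta}{1-\vartheta},\qquad
\ell_1=\Big(\frac{d^{-1}+\beta c}{\sigma-\vartheta}\Big)^{1/\alpha},\qquad
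\ell_k=\ell_1\sigma^{-(k-1)/\alpha}. \tag{9}
$$

Let $\|\psi\|\le1$. By (4), (5) and (7), on any interval $[-\tau_0,T]$ we have $\max\nu(e)\le\beta+\vartheta\max\nu(e)$. Hence $\nu(e)\le G$ at all times.

Define $t_0=0$ and $t_k=(t_{k-1}+\tau_M)/p+\ell_k$. We show by induction that $\nu(e(t))\le\sigma^kG$ for $t\ge t_k$. If $t\ge t_k$ and $0\le s\le\ell_k$, then

$$
t-s-\tau(t-s)\ge p(t-s)-\tau_M\ge t_{k-1},
$$

so $\nu(u(t-s))\le\sigma^{k-1}G$. Split the integral in (5) at $\ell_k$. Applying (7) to the first part, and (6) to the second part and the initial term, gives

$$
\nu(e(t))\le\vartheta\sigma^{k-1}G+(d^{-1}+\beta c)G\,\ell_k^{-\alpha}=\sigma^kG.
$$

This completes the induction. Consequently

$$
T_\varepsilon\le t_k=\sum_{j=1}^kp^{-(k-j)}\Big(\frac{\tau_M}{p}+\ell_j\Big),\qquad
k=\Big\lceil\frac{\log(G/\varepsilon)}{\log(1/\sigma)}\Big\rceil. \tag{10}
$$

If $\theta<q^\alpha$, we can arrange $\sigma<p^\alpha$. Then $t_k=O(\sigma^{-k/\alpha})$, so $\|e(t)\|=O(t^{-\alpha})$ uniformly. This proves (i).

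In general, $t_k=O\big(k\max\{p^{-1},\sigma^{-1/\alpha}\}^k\big)$. Letting $p\uparrow q$ and $\sigma\downarrow\theta$ gives the upper bound in (iii).

**Step 2: errors attainable on the scale $r(t)$.** Let the envelope be growing and let $\theta$ be arbitrary. Fix $\psi$, put $v=\Lambda^{-1}\psi(0)$, and define the increasing sequence

$$
\Omega_0=\{v\},\qquad\Omega_{k+1}=v+q^{-\alpha}\Phi(\Omega_k).
$$

We prove the following statement by induction on $k$.

> For every $\eta>0$ there are $L,b\ge0$ and offsets $s_w\in[0,L]$, $w\in\Omega_k$, with the following property. For each large $t$, some feasible $u$ on $[0,t+L]$ satisfies $\|u\|\le b\,r(t)$ and $\|e_u(t+s_w)/r(t)-w\|\le\eta$ for all $w\in\Omega_k$.

For $k=0$, take $u=0$. Assume the statement for $k$, and let $\eta>0$. Make the following choices in order.

1. Take $0<\lambda<1$ with $(1-\lambda^2)q^{-\alpha}\|\Phi(\Omega_k)\|\le\eta/4$.
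2. Take $\eta'$ from Lemma 2.5(b) for $\Omega_k$ and $\lambda$. Take $L',b'$ from the induction hypothesis with accuracy $\eta'$.
3. Take $\ell$ with $2q^{-\alpha}b'c\,\ell^{-\alpha}\le\eta/4$.
4. Take $L,\omega,\gamma$ from Lemma 2.5(a) for $S=\lambda^2q^{-\alpha}\Omega_k$, accuracy $\eta/4$ and this $\ell$.

Let $t'=\max_{t\le s\le t+L}(s-\bar\tau(s))$. Then $t'/t\to q$, so $r(t')/r(t)\to q^{-\alpha}$. Also $t'+L'\le t$ as soon as $\bar\tau\ge L+L'$ on $[t,t+L]$.

On $[0,t'+L']$, let $u$ be the function given by the induction hypothesis at time $t'$. Continue it by zero until time $t$, and set $u(t+s)=r(t)\omega(s)$ for $0\le s\le L$. For large $t$,

$$
\langle e_u([t',t'+L'])\rangle\supset\lambda r(t')\langle\Omega_k\rangle\supset r(t)\langle S\rangle.
$$

Since $[t',t'+L']\subset\mathcal J(t+s)$ for $0\le s\le L$, the function $u$ is feasible. It satisfies the required bound with $b=\max\{2q^{-\alpha}b',\|S\|\}$.

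Let $\ell\le s\le L$ and divide (5) at time $t+s$ by $r(t)$. For large $t$, the initial term is within $\eta/4$ of $v$. By (6), the values of $u$ before time $t$ contribute at most $\eta/4$. Hence $e_u(t+s)/r(t)$ is within $\eta/2$ of $v+\gamma(s)$. By choices 1 and 4, this curve passes within $\eta/2$ of every point of $\Omega_{k+1}$, at offsets independent of $t$. The induction is complete.

Let $R_\psi(t)$ be the closure of the set of values $e(t)$ with error history $\psi$, over all admissible activations, delays and drive histories. By Lemma 2.4, and since $r(t+s_w)/r(t)\to1$,

$$
\operatorname{dist}\big(w,R_\psi(t)/r(t)\big)\to0\qquad\text{for every }w\in\textstyle\bigcup_k\Omega_k. \tag{11}
$$

**Step 3: necessity.** Assume uniform GML synchronization. By (11), the sequence $\Omega_k$ is bounded for every $v$. Taking for $v$ the $i$-th coordinate vector $\mathbf e_i$, we obtain a limit set

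$$
S_i=\mathbf e_i+q^{-\alpha}\Phi(S_i).
$$

The set $\Phi(S_i)$ is invariant under scalars of modulus one. By convexity, $\langle S_i\rangle$ therefore contains $\zeta\mathbf e_i+q^{-\alpha}\Phi(S_i)$ for all $|\zeta|\le1$. By subadditivity, the solid set $S=\sum_i\langle S_i\rangle$ satisfies

$$
S\supset Q+q^{-\alpha}\sum_i\Phi(S_i)\supset Q+q^{-\alpha}\Phi(S).
$$

Lemma 2.3(b) gives $\theta<q^\alpha$, which proves (ii).

**Step 4: a self-reproducing error.** Let $0<\lambda<\theta$, and take $Z$ from Lemma 2.3(c). Take $\eta$ from Lemma 2.5(b) for the set $\Phi(Z)$ and the ratio $\lambda/\theta$. Choose $\ell$ with $c\ell^{-\alpha}\le\eta/4$. Then take $L,\omega,\gamma$ from Lemma 2.5(a) for $Z$, accuracy $\eta/2$ and this $\ell$.

Let $\psi\equiv\mathbf 1$. Consider new times $t_0\ge0$ and $t_k\ge t_{k-1}+L$, and put

$$
h=\min_iE_\alpha(-d_it_0^\alpha),\qquad I_0=\{t_0\},\qquad I_k=[t_k,t_k+L]\quad(k\ge1).
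$$

Set $u(t_k+s)=h\lambda^{k-1}\omega(s)$ on $I_k$ for $k\ge1$, and $u=0$ elsewhere. Suppose that for $1\le k\le k_*$ we have $I_{k-1}\subset\mathcal J(t)$ for all $t\in I_k$, and

$$
\|E(t_k)-E(t_k+L)\|+\frac{c\,h\max\{1,\lambda^{k-1}\}}{(\ell+t_k-t_{k-1}-L)^\alpha}\le\frac\eta2\,h\lambda^{k-1}. \tag{12}
$$

We claim that

$$
\sup_{t\in I_k}\mathcal E(t)\ge h\lambda^k\qquad(1\le k\le k_*). \tag{13}
$$

By (5) and (6), for $\ell\le s\le L$ the left-hand side of (12) bounds the distance from $e_u(t_k+s)$ to $E(t_k)\mathbf 1+h\lambda^{k-1}\gamma(s)$. Given $w\in\Phi(Z)$, choose $s_\pm$ with $\gamma(s_\pm)$ within $\eta/2$ of $\pm w$. The vector

$$
\tfrac12\big(e_u(t_k+s_+)-e_u(t_k+s_-)\big)\in\langle e_u(I_k)\rangle
$$

is then within $\eta h\lambda^{k-1}$ of $h\lambda^{k-1}w$. Lemma 2.5(b) gives $\langle e_u(I_k)\rangle\supset h\lambda^kZ$. This inclusion also holds for $k=0$, because $\langle e_u(I_0)\rangle\supset hQ$. Hence $u$ is feasible up to time $t_{k_*}+L$, and Lemma 2.4 gives (13).

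By Lemma 2.1, $h$ has exact order $t_0^{-\alpha}$ for large $t_0$, and the first term of (12) is $O(t_k^{-1-\alpha})$.

For (iv), take $1<\lambda<\theta$ and $t_k=t_0+kL$. For large $t_0$, (12) holds for all $k$. The condition on $\mathcal J$ holds if $\bar\tau\ge2L$ on $[t_0,\infty)$. So (13) gives exponential growth.

For the lower bound in (iii), the case $\theta=q^\alpha$ follows from (8). If $q^\alpha<\theta<1$, take $q_1>q$ and $\lambda$ with $q_1^\alpha<\lambda<\theta$, and put $t_k=t_0q_1^{-k}$. For large $t_0$, the spacing condition and the condition on $\mathcal J$ hold for all $k$. The left-hand side of (12) is $O(h\,t_0^{-\alpha}q_1^{\alpha k})$, so (12) also holds for all $k$ when $t_0$ is large. Thus $T_\varepsilon\ge t_0q_1^{-k}$ whenever $\varepsilon<h\lambda^k$. The lower limit in (iii) is therefore at least $\log q_1/\log\lambda$. Let $q_1\downarrow q$ and $\lambda\uparrow\theta$. ∎

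### Exact asymptotics of the error

**Theorem 3.3.** *Let $\theta<q^\alpha$. Let $\Omega(z)$ be the unique compact solution of*

$$
\Omega=\Lambda^{-1}z+q^{-\alpha}\Phi(\Omega), \tag{14}
$$

*and put $\kappa=\sup_{\|z\|\le1}\|\Omega(z)\|$. For a growing envelope and every error history $\psi$,*

$$
\Gamma(1-\alpha)\,t^\alpha R_\psi(t)\longrightarrow\Omega(\psi(0))\qquad(t\to\infty).
$$

*Moreover,*

$$
\lim_{\varepsilon\to0}\varepsilon^{1/\alpha}T_\varepsilon=\Big(\frac{\kappa}{\Gamma(1-\alpha)}\Big)^{1/\alpha}. \tag{15}
$$

*For a constant envelope, the right-hand side of (15) bounds $\limsup_{\varepsilon\to0}\varepsilon^{1/\alpha}T_\varepsilon$. It is the smallest number that does so for every $\tau_M$.*

*Proof.* Lemma 2.3(a) gives existence and uniqueness in (14).

Fix $z\in Q$. Consider solutions $(e_k,u_k)$ of (4) with admissible delays, $\|\psi_k\|\le1$ and $\psi_k(0)\to z$, together with times $t_k\to\infty$. Let $\Omega^+$ be the set of all limit points of $e_k(t_k)/r(t_k)$ obtained in this way. It is bounded by Step 1 above and closed by a diagonal argument.

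Take such a sequence with limit $w$. Fix $\eta>0$, $0<p<q$, and $\delta>0$ with $(1-\delta)q>p$. For large $k$, the definition of $\Omega^+$ gives

$$
e_k(t)\in r(t)(\Omega^++\eta Q)\qquad\text{for all }t\ge pt_k.
$$

For $0\le s\le\delta t_k$ and large $k$, the delayed time belonging to $t_k-s$ is at least $pt_k$. Hence

$$
u_k(t_k-s)\in p^{-\alpha}r(t_k)\langle\Omega^++\eta Q\rangle.
$$

The part $s>\delta t_k$ of the integral in (5) has norm at most

$$
O(t_k^{-1-\alpha})\int_0^{t_k}\|u_k(t)\|\,dt=o(r(t_k)),
$$

because $u_k(t)\to0$ as $t\to\infty$, uniformly in $k$. Dividing (5) by $r(t_k)$ gives $w\in\Lambda^{-1}z+p^{-\alpha}\Phi(\Omega^++\eta Q)$. Letting $\eta\to0$ and $p\uparrow q$, we obtain

$$
\Omega^+\subset\Lambda^{-1}z+q^{-\alpha}\Phi(\Omega^+).
$$

Iteration and Lemma 2.3(a) yield $\Omega^+\subset\Omega(z)$. By scaling, every limit point of $R_\psi(t)/r(t)$ lies in $\Omega(\psi(0))$. By compactness of $Q$, we also get $\limsup\mathcal E(t)/r(t)\le\kappa$. These two conclusions hold for every envelope.

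For a growing envelope, (11) and the convergence $\Omega_k\to\Omega(\psi(0))$ supply the opposite inclusion. Compactness turns the two inclusions into Hausdorff convergence. Taking constant histories gives $\mathcal E(t)/r(t)\to\kappa$, which implies (15).

For constant envelopes, observe that the lengths $L,L'$ in Step 2 depend on the envelope only through $q$. Growth was used only to ensure $\bar\tau\ge L+L'$. For fixed $z$, $k$ and $\eta$, the construction therefore works for all large $\tau_M$. Thus $\liminf_{t\to\infty}\mathcal E(t)/r(t)$ tends to $\kappa$ as $\tau_M\to\infty$. ∎

### Time to tolerance for bounded delays

**Theorem 3.4.** *Let $\bar\tau\equiv\tau_M$.*

(i) *If $\theta<1$, then, with the constants in (9),*

$$
T_\varepsilon\le\tau_M\Big\lceil\frac{\log(G/\varepsilon)}{\log(1/\sigma)}\Big\rceil+\frac{\ell_1}{1-\sigma^{1/\alpha}}\Big(\frac G\varepsilon\Big)^{1/\alpha}.
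$$

(ii) *If $0<\theta<1$, there are $c_1,c_2,\varepsilon_0>0$ such that, for all $\tau_M>0$ and $0<\varepsilon\le\varepsilon_0$,*

$$
c_1\le\frac{T_\varepsilon}{\varepsilon^{-1/\alpha}+\tau_M\log(1/\varepsilon)}\le c_2.
$$

(iii) *We have $T_{1/2}=O(\tau_M)$ as $\tau_M\to\infty$ if and only if $\theta<1$.*

*Proof.* For (i), put $p=1$ in (10), sum the geometric series and use $\sigma^{k-1}G>\varepsilon$. This also gives the upper bounds in (ii) and (iii).

For the lower bounds, apply Step 4 of the proof of Theorem 3.2 with

$$
0<\lambda<\min\{\theta,1\},\qquad\tau_M\ge4L,\qquad t_k=k(\tau_M-L).
$$

Then $h=1$, and the condition on $\mathcal J$ holds. By (6), the left-hand side of (12) is at most $(d^{-1}+c)(\tau_M/2)^{-\alpha}$. Hence there is $c_3$, independent of $\tau_M$ and $\varepsilon$, such that

$$
T_\varepsilon\ge k\tau_M/2\qquad\text{whenever}\quad\lambda^k>\max\{\varepsilon,\,c_3\tau_M^{-\alpha}\}. \tag{16}
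$$

If $\tau_M\le\varepsilon^{-1/(2\alpha)}$, the lower bound in (ii) follows from (8). Otherwise $\tau_M\ge4L$ for small $\varepsilon$, and the maximum in (16) is $O(\sqrt\varepsilon)$. We may then take $k$ proportional to $\log(1/\varepsilon)$. Together with (8), this proves (ii).

If $\theta\ge1$, then for each $k$ we may choose $\lambda<1$ with $\lambda^k>1/2$. By (16), $T_{1/2}/\tau_M\to\infty$, which proves (iii). ∎

### Comparison with earlier criteria

**Proposition 3.5.** *For $0<\alpha<\alpha'<1$,*

$$
\rho(\Lambda^{-1}C)\le\theta_\alpha\le\theta_{\alpha'}\le\rho(\Lambda^{-1}|C|)\le P_2/P_1.
$$

*If $\rho(\Lambda^{-1}|C|)<q^\alpha$, then $\kappa\le\|(\Lambda-q^{-\alpha}|C|)^{-1}\mathbf 1\|$, with equality when $C$ has nonnegative entries.*

*Proof.* Constant functions $u$ show that $\Lambda^{-1}Cz\in\Phi(\{z\})$. Lemma 2.3(d), applied to an eigenvector, gives the first inequality.

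The second uses the subordination principle [17]. Let $g_t$ be the strictly positive stable probability density on $(0,\infty)$ with Laplace transform $\exp(-t\zeta^{\alpha/\alpha'})$. Comparing Laplace transforms gives

$$
K_\alpha(s)=\int_0^\infty K_{\alpha'}(t)\,g_t(s)\,dt, \tag{17}
$$

where the subscript indicates the order. If $u$ takes values in $\langle S\rangle$, so does $t\mapsto\int g_t(s)u(s)\,ds$. Hence $\Phi_\alpha(S)\subset\Phi_{\alpha'}(S)$.

For $\lambda>\rho(\Lambda^{-1}|C|)$ there is a positive vector $w$ with $\Lambda^{-1}|C|w\le\lambda w$. The norm $\max_i|z_i|/w_i$ has $\vartheta\le\lambda$, which gives the third inequality. The fourth is the row-sum bound.

Finally, let $w=(\Lambda-q^{-\alpha}|C|)^{-1}\mathbf 1$. For $z\in Q$, the map in (14) sends $\langle\{w\}\rangle$ into itself, so $\Omega(z)\subset\langle\{w\}\rangle$. If $C\ge0$ and $z=\mathbf 1$, every iterate of $\{w\}$ contains $w$, so $w\in\Omega(\mathbf 1)$. ∎

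**Remark 3.6.** The condition $P_1>P_2$ of [1] and the M-matrix condition $\rho(\Lambda^{-1}|C|)<1$ both imply $\theta<1$. Examples 4.3 and 4.4 show that the converse fails.

**Remark 3.7.** For constant coefficients $a>b>0$ and delay bound $\tau_M$, the Halanay inequality of [3] gives the decay $E_\alpha(-\lambda t^\alpha)$, where $\lambda-a+b/E_\alpha(-\lambda\tau_M^\alpha)=0$. For long delays $\lambda$ has order $\tau_M^{-\alpha}$, so the resulting time bound has order $\tau_M\varepsilon^{-1/\alpha}$. Theorem 3.4 replaces this product by a sum of optimal order.

**Remark 3.8.** The lower bounds concern the worst case over the class in Assumptions 1 and 2, and the extremal data may depend on the time horizon. A particular activation, or a prescribed small $\tau_M$, may allow synchronization when $\theta\ge1$. By Lemma 2.4, all results remain valid if only continuous delays are admitted.

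## 4. Illustrative Examples

The examples are analytical, and no simulations are used. Except in Example 4.2, we take $L_f=L_g=1$.

**Example 4.1 (the time bound must involve the delay).** Let $n=m=1$, $\Lambda=I$ and $W=V=\tfrac12$. Then $P_1-P_2=\tfrac12$ and $\theta=\tfrac12$. Take identity activations, $\tau\equiv\tau_M$ and $\psi\equiv\mathbf 1$. On $[0,\tau_M]$, both error components equal

$$
\tfrac12+\tfrac12E_\alpha(-t^\alpha)>\tfrac12.
$$

The bound in [1, Theorem 3.2] asserts that the error is halved by time $(2\Gamma(1+\alpha))^{1/\alpha}$. This is false whenever $\tau_M$ is larger than that number.

For the envelope $1+(1-q)t$ with $q<1$, the same network achieves uniform GML synchronization exactly when $q>2^{-1/\alpha}$. In that case

$$
T_\varepsilon\sim\big[\Gamma(1-\alpha)\big(1-\tfrac12q^{-\alpha}\big)\varepsilon\big]^{-1/\alpha}.
$$

**Example 4.2 (the benchmark of [1]).** Here $\alpha=0.9$, $\Lambda=\operatorname{diag}(2.5,\,2,\,2.4,\,2.8)$, $L_f=0.8$, $L_g=0.9$, and

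$$
W=\begin{pmatrix}0.2+0.1i&-0.05+0.02i\\0.15-0.03i&0.04+0.08i\end{pmatrix},\qquad
V=\begin{pmatrix}0.1+0.05i&-0.2+0.03i\\-0.08i&0.09+0.02i\end{pmatrix}.
$$

We let the hyperbolic tangent act separately on real and imaginary parts, so that Assumption 1 holds. Every row sum of $\Lambda^{-1}|C|$ is below $0.12$, so $\theta<0.12<0.1^{0.9}$. Uniform GML synchronization therefore persists for all delays with $\tau(t)\le\tau_M+0.9\,t$.

**Example 4.3 (phases of the weights).** Let $n=m$, $\Lambda=I$ and $W=V=\mu U$, where $\mu>0$ and $U$ is the unitary Fourier matrix. The Euclidean norm gives $\theta\le\mu$, and $\rho(C)=\mu$. Hence $\theta=\mu$, and the delay-independent threshold is $\mu=1$. Both the test of [1] and the M-matrix test require $\mu<1/\sqrt n$, so they lose an unbounded factor.

**Example 4.4 (a critical fractional order).** Let $n=m=2$, $\mu>0$, and

$$
\Lambda=\operatorname{diag}(1,2,1,1),\qquad
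W=\begin{pmatrix}1&1\\2&-2\end{pmatrix},\qquad
V=\mu\begin{pmatrix}1&1\\1&1\end{pmatrix}.
$$

The functions $\pi_1=K_{11}$ and $\pi_2=2K_{22}$ are distinct probability densities. We claim that

$$
\theta_\alpha^2=2\mu J_\alpha,\qquad J_\alpha=\int_0^\infty\sqrt{\pi_1(s)^2+\pi_2(s)^2}\,ds.
$$

Write $Q=Q_x+Q_y$, where the summands are the unit balls of the two layers. The set $\Phi(Q_y)$ lies in the $x$-layer, and the maximum of $|x_1|+|x_2|$ on it is

$$
\max_{|\zeta|=1}\int_0^\infty\big(|\pi_1+\zeta\pi_2|+|\pi_1-\zeta\pi_2|\big)\,ds=2J_\alpha.
$$

The upper bound here follows from the parallelogram law, and $\zeta=i$ attains it. From the form of $V$,

$$
\langle\Phi^2(Q_y)\rangle=2\mu J_\alpha Q_y,\qquad\langle\Phi(Q_x)\rangle=2\mu Q_y.
$$

Subadditivity and Lemma 2.3(d) prove the claim.

By (17) and the triangle inequality in $\mathbb R^2$, we have $J_\alpha\le J_{\alpha'}$ for $\alpha<\alpha'$. Since $g_t>0$, equality would force the vector $(\pi_1,\pi_2)$ of order $\alpha'$ to have constant direction. This is impossible for two distinct probability densities. So $J_\alpha$ is strictly increasing.

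Given $\alpha_*\in(0,1)$, set $\mu=1/(2J_{\alpha_*})$. Theorem 3.2 gives the following dichotomy.

- For $\alpha<\alpha_*$, the network achieves uniform GML synchronization for every bounded or sublinear envelope.
- For $\alpha>\alpha_*$, its worst-case error grows exponentially along a sequence of times when $\tau_M$ is large.

Consider any test whose hypotheses involve neither $\alpha$ nor $\tau_M$, and whose conclusion includes boundedness of $\mathcal E$. It must reject this network, since it would otherwise apply for $\alpha>\alpha_*$ too. Thus the synchronization found for $\alpha<\alpha_*$ cannot be obtained from the M-matrix test, or from any LMI–Halanay test that is independent of the order and the delay.

## 5. Conclusion

One number, the loop gain $\theta$, governs worst-case synchronization of fractional-order complex-valued BAM networks under linear feedback. For growing delay envelopes, uniform Mittag–Leffler synchronization is equivalent to $\theta<q^\alpha$, and the set equation (14) gives the limiting shape of the error and the exact asymptotic time to tolerance. For bounded delays, the delay-independent threshold is $\theta=1$, and for $0<\theta<1$ the time to tolerance has order $\varepsilon^{-1/\alpha}+\tau_M\log(1/\varepsilon)$. The threshold depends on both the phases of the weights and the fractional order.

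**Future work.** Upper bounds on $\theta$ are certified by a single norm and lower bounds by a single set, but we have not given an efficient algorithm for large networks. The exact threshold for a prescribed finite $\tau_M$, and networks with different orders in the two layers, also remain to be studied.
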